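# Minimal diagrams of free knots: the Kauffman–Manturov conjecture and a classification of almost all free knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a free knot diagram with no monogon, bigon or triangle is the unique minimal diagram of its free knot. This proves a strengthening of the girth-four conjecture of Kauffman and Manturov. We also prove a lower bound for the crossing number which is sharp on diagrams whose triangles are well separated. We use it to classify all but a vanishing proportion of free knots, and to show that the number of free knots with crossing number $n$ is asymptotic to $e^{-8/3}(2n-1)!!/(4n)$.

## 1. Introduction

A *diagram* is a framed 4-valent graph, considered up to isomorphism. That is, the four half-edges at each vertex, or *crossing*, are split into two *opposite* pairs. Loop edges, multiple edges and *free circles* without crossings are allowed. The *components* are the closed walks that go straight through each crossing they meet. A *knot diagram* has one component, and is the same thing as a chord diagram. Everything is unoriented.

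A *corner* is a pair of non-opposite half-edges at a crossing. A *monogon*, *bigon* or *triangle* is a cycle of length 1, 2 or 3 that uses a corner at each of its crossings. The three Reidemeister moves add or remove a monogon, add or remove a bigon, and flip a triangle. Their equivalence classes are *free links* and *free knots*. A diagram is *minimal* if it has the fewest crossings in its class. To *smooth* a crossing is to delete it and join its half-edges along two disjoint corners.

### Previous results

Turaev [T] conjectured that all free knots are trivial. Manturov [M1] and Gibson [G] disproved this. Since then a central question has been when a diagram that looks irreducible really is minimal, and when it determines its knot. For curves on surfaces this is answered by curve shortening [HS], but a free knot has no ambient surface. The main known criteria are these.

* Manturov [M1] showed that a diagram with only odd chords and no bigon is a smoothing of every equivalent diagram.
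* In [M2] he proved minimality of a nine-crossing diagram with only even chords. Boothby, Henrich and Leaf [BHL] extended this to an infinite family.
* Kauffman and Manturov [KM1, KM2] applied Kuperberg's spiders to non-planar diagrams. They proved minimality for diagrams of girth at least five, and more generally in the absence of certain "bad" short cycles.

**Conjecture** (Kauffman–Manturov [KM2]). *A framed 4-valent graph of girth at least four is the unique minimal diagram in its class.*

### New results

**Theorem A.** *Let $A$ be a diagram with no loop edge, bigon or triangle. Then, up to free circles, $A$ is obtained from every equivalent diagram by smoothing crossings. Moreover, $A$ is the unique minimal diagram in its class. In particular, the Kauffman–Manturov conjecture holds.*

In a knot diagram every loop edge is a monogon. So for knots the hypothesis says only that every available move increases the number of crossings. Cycles of length 2 or 3 that go straight at some crossing are allowed. For example, the knot of [M2] has Gauss word $123456789183694725$ (see [BHL]). It has girth three and satisfies the hypothesis.

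Most diagrams do contain triangles. Call a knot diagram *reduced* if it has no monogon or bigon. Call a reduced knot diagram $A$ *sparse* if:

* its triangles are pairwise disjoint; and
* in the graph $\widehat A$ obtained by contracting each triangle to a vertex, every cycle through a contracted vertex has at least four uncontracted vertices.

**Theorem B.** *Every sparse knot diagram is minimal.*

**Theorem C.**

1. *Choose a knot diagram with $n$ crossings uniformly at random and remove its monogons and bigons. Let $A$ be the result and $t$ its number of triangles. With probability tending to 1, the minimal diagrams of this free knot are exactly the $2^t$ diagrams obtained by flipping a subset of the triangles of $A$.*
2. *For all but a proportion $o(1)$ of the free knots with crossing number $n$, the minimal diagrams form a single such family.*
3. *The number of free knots with crossing number $n$ is*
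$$(1+o(1))\,e^{-8/3}\,\frac{(2n-1)!!}{4n}.$$

We do not solve the recognition problem for all free knots.

### Method

All three theorems come from one diagram-valued invariant. Its main relation is the classical 15-term identity for the vector representation of $Sp(4)$. In the plane this gives Kuperberg's $B_2$ spider [K] at a classical value of the parameter, and confluence of spiders on surfaces was studied by Sikora and Westbury [SW]. The idea of applying spiders to free knots, including the spider with single and double lines, is due to Kauffman and Manturov [KM1, KM2].

We keep the crossing itself as the only vertex. The planar rules are then not confluent on abstract framed graphs, but we show that one extra rule makes them confluent. For Theorem B we introduce a norm in which the expansion of an isolated triangle loses nothing.

## 2. The bracket

A *tangle* is a piece of a diagram with labelled free ends, called *legs*. An equation between tangles is meant to hold after inserting all its terms into the same surrounding diagram and taking brackets.

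For a perfect matching $\mu$ of points on the boundary of a disc, let $T_\mu$ be a drawing of $\mu$ by generic straight chords. On six points $1,\dots,6$, in cyclic order, there are 15 matchings.

* The matching $14|25|36$ has two drawings. They are the two sides of the third Reidemeister move.
* The other fourteen have unique drawings, which contain no cycles. Three have two crossings, six have one, and five have none.

Every triangle in a diagram can be drawn as $T_{14|25|36}$. This determines the cyclic order of its legs up to reversal.

A *straight loop* is a loop edge joining two opposite half-edges. Let $\mathcal N$ be the set of diagrams with no free circle, loop edge, bigon or triangle. It includes the empty diagram.

**Theorem 1.** *There is a unique function $D\mapsto\langle D\rangle$ from diagrams to the free abelian group $\mathbb Z\mathcal N$ such that $\langle W\rangle=W$ for $W\in\mathcal N$ and:*

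* **(a)** *adding a free circle multiplies the bracket by $-4$;*
* **(b)** *removing a monogon or bigon does not change the bracket;*
* **(c)** *erasing a straight loop, and with it its crossing, multiplies the bracket by $-1$;*
* **(d)** *$\sum_\mu T_\mu=0$, where the sum is over the 15 matchings of six points and either drawing of the triangle is used.*

Rule (d) gives the same expansion for both sides of the third move. Hence **the bracket is an invariant of free links**.

We first record what happens when two legs of a triangle are joined by an edge. For four legs $i,j,k,l$ we use the following tangles.

* $I_{ij}=I_{kl}$ consists of strands $ij$ and $kl$ with no crossing.
* $X_{ij}=X_{kl}$ consists of these strands crossing once.
* $O_{ij}=O_{kl}$ is $I_{ij}$ together with a circle that crosses each strand once.
* $R_{ij}V$ is the tangle $V$ with one more crossing, between the strands ending at $i$ and $j$ and next to those ends. Each strand keeps its end.
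* $\Lambda_{ij}=R_{ij}X_{ij}$. Its strand $ij$ passes through crossings $v,u,v$, and its strand $kl$ passes through $u$.
* $S$ is the sum of the three tangles $I$ and the three tangles $X$.

We have $R_{ij}I_{ik}=X_{ik}$, and (b) gives $R_{ij}I_{ij}=I_{ij}$ and $R_{ij}X_{ik}=I_{ik}$. Therefore
$$R_{ij}S=S-X_{ij}+\Lambda_{ij}.\tag{1}$$

**Lemma 2.** *Expanding the triangle by (d), and applying (a)–(c) to the resulting terms, gives*
$$R_{jk}\Lambda_{ij}=-\Lambda_{ik}-\Lambda_{jk}-S,\tag{2}$$
$$R_{jk}O_{ij}=-O_{ik}-4X_{ik}-4I_{ij}.\tag{3}$$

*Proof.* Take the triangle whose crossings carry the legs $\{1,2\}$, $\{3,4\}$ and $\{5,6\}$. Joining 1 to 3 gives $R_{56}\Lambda_{46}$. Joining 1 to 4 gives $R_{56}O_{25}$. The other fourteen terms simplify as follows.

| $\mu$ | 1 joined to 3 | 1 joined to 4 |
|---|---|---|
| 12, 34, 56 | $I_{24}$ | $I_{23}$ |
| 12, 35, 46 | $X_{25}$ | $X_{26}$ |
| 12, 36, 45 | $I_{26}$ | $I_{25}$ |
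| 13, 24, 56 | $-I_{24}$ | $I_{23}$ |
| 13, 25, 46 | $-X_{25}$ | $I_{25}$ |
| 13, 26, 45 | $-I_{26}$ | $X_{26}$ |
| 14, 23, 56 | $I_{24}$ | $-4I_{23}$ |
| 14, 26, 35 | $\Lambda_{45}$ | $O_{26}$ |
| 15, 23, 46 | $X_{25}$ | $I_{23}$ |
| 15, 24, 36 | $\Lambda_{56}$ | $I_{25}$ |
| 15, 26, 34 | $X_{26}$ | $X_{26}$ |
| 16, 23, 45 | $I_{26}$ | $I_{23}$ |
| 16, 24, 35 | $X_{24}$ | $X_{26}$ |
| 16, 25, 34 | $I_{25}$ | $I_{25}$ |

The columns sum to $\Lambda_{45}+\Lambda_{56}+S$ and $O_{26}+4X_{26}+4I_{25}$. ∎

## 3. Proof of Theorem 1

Each rule expresses a diagram through diagrams with fewer crossings, or with the same crossings and fewer circles. This gives uniqueness. For existence we follow the scheme of the diamond lemma [B].

Assume the bracket is defined, and satisfies all the rules, on diagrams with fewer than $n$ crossings. Let $D$ have $n$ crossings. A *site* of $D$ is a straight loop, monogon, bigon or triangle. If $D$ has no site, define $\langle D\rangle$ by (a).

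For a site $F$, let $r_F$ be the value obtained by applying the rule at $F$ and taking brackets of the resulting smaller diagrams. It suffices to prove that
$$r_F=r_{F'}\quad\text{for any two sites } F\ne F'.$$
We may then define $\langle D\rangle=r_F$, and all the rules hold for $n$ crossings.

If $F$ and $F'$ have no common crossing, each survives the rule applied at the other. By induction, both values equal the result of applying both rules.

Suppose $F$ is a straight loop at a crossing $p$. Every corner at $p$ contains an end of that loop, so no monogon, bigon or triangle passes through $p$. The only other possible site at $p$ is a second straight loop, and the two are interchanged by an automorphism.

So let $F,F'$ be monogons, bigons or triangles with a common crossing. Let $U$ be the tangle formed by their crossings and sides. All other half-edges at these crossings are treated as legs.

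### Case 1: $F$ and $F'$ have the same crossings

Pair the sides of $F$ with sides of $F'$ having the same endpoints, pairing each common side with itself. Interchange paired sides.

At each crossing the corners of $F$ and $F'$ share two, one or no half-edges. The induced permutation of half-edges is, respectively, the identity, a transposition of opposite half-edges, or a double transposition. Each of these preserves the framing. So an automorphism of $D$ interchanges $F$ and $F'$, and $r_F=r_{F'}$.

If the crossing sets differ, then $F\cap F'$ is one crossing, one edge with its endpoints, or two crossings and no edge. The next two cases cover these possibilities.

### Case 2: $F\cap F'$ is one crossing or one edge

Then $U$ can be drawn in a disc with $F$ and $F'$ as faces. Let $m\le5$ be its number of crossings.

We use a classical fact about curves in a disc (Steinitz's bigon reduction and Ringel's theorem; see [GS, HS, R]). Any tangle drawn in a disc can be transformed into $T_\nu$ together with free circles, by Reidemeister moves that never increase the number of crossings. Here $\nu$ is the matching of its legs by strands.

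For such a tangle $V$ with $s$ closed components, put $\beta(V)=(-4)^s\nu$, an element of the free abelian group on matchings. If $T_\nu$ has fewer than $m$ crossings, let $\operatorname{ev}(\nu)$ be the bracket of $D$ with $U$ replaced by $T_\nu$. By the fact above and induction, replacing $U$ by any planar $V$ with fewer than $m$ crossings gives bracket $\operatorname{ev}(\beta(V))$.

If $F$ is a monogon or bigon, put $y_F=0$. If $F$ is a triangle, substitute the whole sum $\sum_\mu T_\mu$ for $F$ in $U$, and let $y_F$ be the image of the result under $\beta$. In both cases $r_F=\operatorname{ev}(\beta(U)-y_F)$. So we must show that $\operatorname{ev}(y_F-y_{F'})=0$. We may assume that $F$ is a triangle.

*(i) $F'$ is a monogon at a crossing of $F$, or a bigon on a side of $F$.* Then $U$ is the triangle with two adjacent legs joined. Three of the 15 matchings pair these legs, and they contribute each matching of the other four legs with coefficient $-4$. The other twelve contribute each such matching four times. So $y_F=0=y_{F'}$.

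*(ii) $F'$ is a bigon at a crossing of $F$, or a triangle on a side of $F$.* Then $U$ is the triangle with one crossing attached to two adjacent legs, and $m=4$. Attaching the crossing permutes the matchings. So $y_F$ is the sum of all 15 matchings, and $y_{F'}$ is this sum or zero. The sum evaluates to zero by (d), which applies because $3<m$.

*(iii) $F'$ is a triangle at a crossing of $F$.* Then $m=5$. The tangle $U$ has two crossing strands and two disjoint strands that cross both of them. Number its eight legs cyclically so that the disjoint strands are $14$ and $58$.

Let $y_{ab}$ be the sum of all matchings that contain the pair $ab$. Then $\{y_F,y_{F'}\}=\{y_{14},y_{58}\}$. Every matching has as many pairs inside $\{1,2,3,4\}$ as inside $\{5,6,7,8\}$, so
$$\sum_{1\le a<b\le4}y_{ab}=\sum_{5\le a<b\le8}y_{ab}.$$
Thus $y_{14}-y_{58}$ is a combination of elements $y_{ab}$ with $b-a\le2$. Each of these is the image under $\beta$ of the relation (d) with one extra arc, which crosses at most one leg. That relation involves at most $4<m$ crossings, so it evaluates to zero.

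### Case 3: $F\cap F'$ consists of two crossings $u,v$ and no edge

We may assume that $F$ is a triangle. Label its legs as in Lemma 2, with legs $1,2$ at $u$ and legs $3,4$ at $v$. A side of $F'$ from $u$ to $v$ joins a leg in $\{1,2\}$ to a leg in $\{3,4\}$.

*(i) Some side of $F'$ joins 2 to 3.* This side and the side $uv$ of $F$ form a bigon $F''$, which shares an edge with both $F$ and $F'$. Cases 1 and 2 give $r_F=r_{F''}=r_{F'}$.

*(ii) $F'$ is a bigon whose sides join 1 to 3 and 2 to 4.* Then $U$ is $R_{jk}\Lambda_{ij}$ with $i$ joined to $l$. Removing $F'$ leaves an arc with a monogon, which equals a plain arc.

To compute $r_F$, join $i$ to $l$ in (2). Every term becomes a multiple of the plain arc. The term $\Lambda_{ik}$ gives $1$ by (b), and $\Lambda_{jk}$ gives $-1$ by (c) and (b). The three $I$'s give $-4+1+1$ and the three $X$'s give $-1+1+1$, so $S$ gives $-1$. The total is $-1+1+1=1$, as required.

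*(iii) $F'$ is a triangle with a side joining 1 to 4.* Then $U=R_{il}R_{jk}O_{ij}$. Apply (3) at $F$, and then again to a term with fewer crossings:
$$r_F=-R_{il}O_{ik}-4I_{ik}-4X_{ij}=O_{ij}.$$
The relabelling $i\leftrightarrow j$, $k\leftrightarrow l$ preserves $U$ and interchanges $F$ and $F'$. It also preserves the answer, so $r_{F'}=r_F$.

*(iv) $F'$ is a triangle with a side joining 1 to 3, or symmetrically 2 to 4.* Then $U=R_{il}R_{jk}\Lambda_{ij}$. By (2) and (1),
$$\begin{aligned}
r_F&=-R_{il}\Lambda_{ik}-R_{il}\Lambda_{jk}-R_{il}S\\
&=(\Lambda_{kl}+\Lambda_{il}+S)-R_{il}R_{jk}X_{jk}-(S-X_{il}+\Lambda_{il})\\
&=\Lambda_{kl}+X_{il}-R_{il}R_{jk}X_{il}.
\end{aligned}$$
This is again invariant under $i\leftrightarrow j$, $k\leftrightarrow l$, so $r_{F'}=r_F$.

This completes the proof of Theorem 1. ∎

## 4. Proof of Theorem A

**Lemma 3.** *Every diagram with nonzero coefficient in $\langle D\rangle$ is obtained from $D$ by smoothing crossings and deleting free circles.*

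*Proof.* Removing a loop edge is a smoothing of one crossing, and removing a bigon is a smoothing of two.

At a crossing of a triangle, call the smoothing that joins the two sides *closing*, and call the other *opening*. The fourteen smaller terms of (d) arise as follows.

* One opening gives the three tangles $T_\mu$ with two crossings.
* Two openings, or one opening and one closing, give the six with one crossing.
* Smoothing all three crossings, with at least one opening, gives the five with none.

Now use induction on the number of crossings. ∎

Let $A$ be as in Theorem A. Write it as a diagram $A_0\in\mathcal N$ together with $s$ free circles. If $B$ is equivalent to $A$, then $\langle B\rangle=(-4)^sA_0$. By Lemma 3, $A_0$ is obtained from $B$ by smoothing crossings and deleting circles.

So $B$ has at least as many crossings as $A$. If it has equally many, nothing was smoothed, and $B$ is $A_0$ together with free circles. There are exactly $s$ of them, because the number of components is invariant. Hence $B\cong A$. ∎

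## 5. A lower bound for the crossing number

Let $x$ be the positive root of
$$x^3=3x^2+6x+5.$$
Then $4.5<x<4.6$. Write $|W|$ for the number of crossings of $W$, and define a norm on $\mathbb Z\mathcal N$ by
$$\Big\|\sum a_WW\Big\|=\sum|a_W|\,x^{|W|}.$$

**Proposition 4.** *If $D$ has $n$ crossings and $s$ free circles, then $\|\langle D\rangle\|\le4^sx^n$.*

*Proof.* We use induction on $n$. By (a) we may assume $s=0$. The claim is clear for $D\in\mathcal N$.

Removing a loop edge deletes one crossing and creates at most one circle. Removing a bigon deletes two crossings and creates at most two circles. Since $4<x$, the claim follows in these cases.

So assume that $D$ has a triangle and no loop edge or bigon. Then no two adjacent legs of the triangle are joined by an edge. We must show that $N=\|\langle D\rangle\|/x^{n-3}$ is at most $x^3$.

*No two legs are joined.* Rule (d) creates no circles, so $N\le3x^2+6x+5=x^3$.

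*Two legs at distance two are joined.* Use (2). The terms $\Lambda$ and $X$ create no circles. At most one of the three terms $I$ creates two circles, and the others create at most one each. So $N\le2x^2+3x+24<x^3$.

*Two opposite legs are joined.* Use (3). If $I_{ij}$ creates at most one circle, then $N\le x^2+4x+16<x^3$. Otherwise $i$ is joined to $j$ and $k$ to $l$. Then $O_{ik}$, $X_{ik}$ and $I_{ij}$ close up to diagrams with scalar values $16$, $-4$ and $16$. So $N\le|16-16+64|<x^3$. ∎

Let $A$ be a sparse diagram with $t$ triangles. A *resolution* of $A$ replaces each triangle by one of the fourteen smaller tangles $T_\mu$. The *flip class* of $A$ consists of the diagrams obtained by flipping a subset of its triangles.

**Lemma 5.** *All $14^t$ resolutions of $A$ lie in $\mathcal N$. Every diagram in the flip class of $A$ is sparse, and its triangles are just the $t$ given ones.*

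*Proof.* Replace each triangle by any $T_\mu$, possibly a triangle. Let $\gamma$ be a cycle or free circle of the result.

Suppose $\gamma$ meets one of the inserted tangles and is not contained in it. Its image in $\widehat A$ is a closed trail through a contracted vertex, so it contains a cycle through that vertex. Hence $\gamma$ has at least four crossings.

A loop edge, bigon or triangle that meets no inserted tangle would already be present in $A$, away from the triangles of $A$. There is none. Finally, the fourteen smaller tangles contain no cycles, and flips do not change $\widehat A$. ∎

**Proof of Theorem B.** Let $A$ be sparse, with $n\ge1$ crossings. By (d) and Lemma 5,
$$\langle A\rangle=(-1)^t\sum_{\text{resolutions }W}W.\tag{4}$$
All terms have the same sign, so there is no cancellation even if some resolutions are isomorphic. Thus
$$\|\langle A\rangle\|=x^{n-3t}(3x^2+6x+5)^t=x^n.$$
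The crossingless circle has norm $4<x^n$. Any other knot diagram has no free circle, so if it is equivalent to $A$ it has at least $n$ crossings by Proposition 4. ∎

## 6. Almost all free knots

### 6.1 Random diagrams

A perfect matching $\kappa$ of the *points* of $\mathbb Z/2n$ defines a knot diagram. Its crossings are the pairs of $\kappa$, and its edges join consecutive points. Isomorphism classes of knot diagrams are the orbits of the dihedral group of order $4n$ on these $(2n-1)!!$ matchings.

A *partial symmetry* of a diagram is an isomorphism between the tangles spanned by two sets of its crossings, ignoring the labels of legs. Its *defect* is the number of crossings outside its domain. A point is a pair of opposite half-edges, so a partial symmetry also acts on points.

**Lemma 6.** *For a uniformly random matching, the following hold as $n\to\infty$.*

1. *Fix $L$. With probability tending to 1, no connected subgraph with at most $L$ crossings has more edges than crossings.*
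2. *The numbers of monogons, bigons and triangles converge jointly to independent Poisson variables with means $1$, $1$ and $4/3$.*
3. *Fix $k\ge1$. With probability tending to 1, every partial symmetry of defect at most $k$ moves fewer than $8(4k+1)$ points.*

*The number $d_n$ of isomorphism classes satisfies $d_n\sim(2n-1)!!/(4n)$, and statements 1–3 also hold for a uniformly random isomorphism class.*

*Proof.* A subgraph with $v$ crossings and $e$ edges occupies $2v$ points, which its edges join into $2v-e$ arcs. For fixed $v$ and $e$ there are $O(n^{2v-e})$ possibilities, each present with probability $O(n^{-v})$. So the expected number of such subgraphs is $O(n^{v-e})$. This proves statement 1.

A $q$-gon is specified by $q$ edges with no common points, together with one of the $2^{q-1}(q-1)!$ matchings that join their ends into a single cycle. The expected number of $q$-gons is therefore asymptotic to
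$$\frac{(2n)^q}{q!}\cdot2^{q-1}(q-1)!\cdot(2n)^{-q}=\frac{2^{q-1}}q.$$
In a joint factorial moment, the tuples of disjoint polygons contribute asymptotically the product of these means. Any other tuple of distinct polygons forms a subgraph with $e>v$, so these tuples contribute $O(1/n)$. Statement 2 follows by the method of moments [JŁR, Ch. 6].

Next fix $j$ and a partial injection $f$ of $\mathbb Z/2n$ that moves at least $8j$ points. We claim that
$$\Pr\big(\operatorname{dom}f\text{ is }\kappa\text{-invariant and }f\kappa=\kappa f\text{ on it}\big)\le\Big(\frac2{2n-4j}\Big)^j.\tag{5}$$
Expose pairs of $\kappa$ in $j$ rounds, using at most four points per round. In each round there is a point $p$ with $f(p)\ne p$ such that $p$ and $f(p)$ are both unexposed. Reveal $\kappa(p)$. For the event to hold, either $\kappa(p)=f(p)$, or the still unexposed point $f(p)$ must be matched to the prescribed point $f(\kappa(p))$. Each alternative has conditional probability at most $1/(2n-4j)$. This proves (5).

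A partial symmetry of defect at most $k$ is defined on the complement of at most $2k$ points. On each of the at most $2k$ arcs of its domain it has the form $p\mapsto\pm p+a$. So there are $O(n^{4k})$ candidate maps, and (5) with $j=4k+1$ proves statement 3.

Finally, (5) with $j=3$ shows that only a proportion $O(n^{-2})$ of the matchings have a nontrivial dihedral symmetry. These contribute $o((2n-1)!!/n)$ orbits, and every other orbit has size $4n$. This gives the last assertions. ∎

### 6.2 The bracket separates generic flip classes

Given an integer $\tau\ge1$, put
$$M=8(36\tau+1),\qquad K=M+8\tau,\qquad L=3^{2K+3}+3\tau.$$
Call a reduced knot diagram *$\tau$-generic* if:

* **(G1)** it has at most $\tau$ triangles;
* **(G2)** no connected subgraph with at most $L$ crossings contains two independent cycles;
* **(G3)** every partial symmetry of defect at most $9\tau$ moves fewer than $M$ points.

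By (G1) and (G2), such a diagram is sparse.

If $n$ is large in terms of $\tau$, the flip class of a $\tau$-generic diagram with $t$ triangles has exactly $2^t$ non-isomorphic members. Indeed, a flip interchanges the two points of each side of a triangle, so the flips give $2^t$ distinct matchings of $\mathbb Z/2n$. A dihedral map between two of them restricts, away from the triangles, to a partial symmetry of defect at most $3\tau$. A nontrivial dihedral map moves at least $2n-2$ points, so by (G3) the map is the identity.

**Proposition 7.** *Two equivalent $\tau$-generic diagrams $A,A'$ with $n$ crossings have the same flip class.*

*Proof.* By (4), the terms of $\langle A\rangle$ with the most crossings have $n-t$ crossings. They are the *top resolutions*, in which every triangle is replaced by a two-crossing tangle. So $A$ and $A'$ have the same number $t$ of triangles, and the same top resolutions up to isomorphism. Fix a top resolution $W$ of $A$ and identify it with one of $A'$.

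A *mark* on $W$ is an edge $uv$ together with a planar drawing, up to reflection, of the tangle formed by $u$, $v$ and this edge. With suitably numbered legs this tangle is $T_{14|26|35}$. To *switch* the mark is to replace the tangle by $T_{25|13|46}$ or $T_{36|24|15}$.

The triangles of $A$ give $t$ marks on $W$. These marks determine the flip class of $A$, and the top resolutions of $A$ are obtained by switching some of them. The same holds for $A'$. So it suffices to show that each mark $m$ of $A$ is a mark of $A'$.

Let $W_1$ be $W$ switched at $m$. There is an isomorphism $\varphi:W_1\to W_2$, where $W_2$ is $W$ switched at some marks of $A'$. We use the same names for the crossings of $W$, $W_1$ and $W_2$.

*Step 1: $\varphi$ is almost the identity.* Let $Y$ be the set of crossings of $W$ that lie on no mark of either system. It spans the same tangle in $A$, $W$, $W_1$ and $W_2$. The set $Y\cap\varphi^{-1}(Y)$ omits at most $8\tau$ crossings of $W$, and so at most $9\tau$ crossings of $A$. On this set $\varphi$ is a partial symmetry of $A$.

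Call a crossing *bad* if it lies on a mark or is moved by $\varphi$. By (G3) there are at most $K$ bad crossings.

*Step 2: restriction to a tree.* The ball of radius $2K+2$ in $W$ about the edge of $m$ has fewer than $3^{2K+3}$ crossings. By (G2) for $A$, it spans a tree, since the triangle at $m$ already accounts for one cycle. By (G2) for $A'$, it meets at most one mark of $A'$.

Choose $r$ with $1\le r\le2K+1$ such that no bad crossing is at distance $r$ or $r+1$ from the edge of $m$. Let $Z$ be the set of crossings at distance at most $r$. Every mark lies inside $Z$ or is disjoint from it. So $Z$ is connected in each of $W,W_1,W_2$, and the same edges leave it in all three.

The map $\varphi$ fixes the endpoints of these edges, and hence the edges themselves. It therefore restricts to an isomorphism $W_1|_Z\to W_2|_Z$ that fixes every leg. In particular, the strands of these two tangles pair the legs in the same way.

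*Step 3: the pairing determines the mark.* The tangle $W|_Z$ is a tree, so three distinct strands pass through any mark in it. The matchings $14|26|35$, $25|13|46$ and $36|24|15$ have pairwise no pair in common. Thus a switch changes the pairing at exactly the ends of these three strands.

It follows that $W_2|_Z$ is switched at a mark $m'$ of $A'$, and that $m'$ involves the same three strands as $m$. In a tree these strands meet only at the two crossings of $m$, so $m$ and $m'$ have the same edge.

Finally, exactly one of the new pairs joins an end of the strand $26$ to an end of the strand $35$. It is $25$ or $36$, and in either case its two ends lie on opposite sides of the strand $14$. This determines the planar drawing. Hence $m=m'$. ∎

### 6.3 Proof of Theorem C

Let $\mathcal R_n$ be the set of reduced knot diagrams with $n$ crossings, and let $t(A)$ be the number of triangles of $A$. By Lemma 6,
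$$\sum_{A\in\mathcal R_n}2^{-t(A)}\sim d_n\,e^{-2}\sum_{t\ge0}e^{-4/3}\frac{(4/3)^t}{t!}\,2^{-t}=e^{-8/3}d_n.\tag{6}$$

Let $\tau=\tau(n)$ tend to infinity sufficiently slowly, and let $\mathcal G_n\subset\mathcal R_n$ be the union of the flip classes of the $\tau$-generic diagrams. Lemma 6 gives
$$|\mathcal R_n\setminus\mathcal G_n|=o(d_n).$$
A flip class in $\mathcal G_n$ with $t$ triangles has $2^t$ members. So by (6) there are $(e^{-8/3}+o(1))d_n$ such classes. By Theorem B and Proposition 7, they represent distinct free knots with crossing number $n$.

Every other free knot with crossing number $n$ has a diagram in $\mathcal R_n\setminus\mathcal G_n$, so there are $o(d_n)$ of them. This proves part 3.

Call a flip class in $\mathcal G_n$ *exceptional* if its knot has a minimal diagram outside the class. That diagram lies in $\mathcal R_n\setminus\mathcal G_n$, and different classes give different diagrams. So there are $o(d_n)$ exceptional classes. This proves part 2.

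Let $\mathcal E_n$ be the union of $\mathcal R_n\setminus\mathcal G_n$ and the exceptional classes. For each fixed $t_0$, the exceptional classes with at most $t_0$ triangles contain $o(d_n)$ diagrams. The limiting proportion of diagrams with more than $t_0$ triangles tends to zero as $t_0\to\infty$. Hence $|\mathcal E_n|=o(d_n)$.

Now take a random diagram with $n$ crossings, and let $j$ be the number of crossings on its monogons and bigons. By Lemma 6, $j$ is bounded in probability. With probability tending to 1 these polygons are disjoint and their removal leaves a reduced diagram, since otherwise there would be a connected subgraph of bounded size with two independent cycles.

For fixed $j$, a given diagram with $n-j$ crossings arises in this way from $O(n^j)$ diagrams. Also $d_{n-j}=O(n^{-j}d_n)$. So the probability of arriving in $\mathcal E_{n-j}$ is $o(1)$ for each $j$. This proves part 1. ∎

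The proof gives two further statistics. A proportion $e^{-2/3}+o(1)$ of the free knots with crossing number $n$ have a unique minimal diagram. For a random diagram with $n$ crossings, the difference between $n$ and the crossing number of its knot converges in distribution to $P+2Q$, where $P$ and $Q$ are independent Poisson variables of mean 1.
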